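\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Srad}{\mathcal{S}_{\mathrm{rad}}}
\newcommand{\Hrad}{\dot H^s_{\mathrm{rad}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of scattering for 3D radial NLS]{A short proof of scattering for the radial defocusing NLS with bounded critical norm in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

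\begin{abstract}
We give a short proof of Murphy's theorem that a radial solution of the three-dimensional defocusing nonlinear Schr\"odinger equation is global and scatters if its critical Sobolev norm is bounded. The proof uses neither concentration compactness nor long-time Strichartz estimates. It covers every critical regularity $0\leq s_c<3/2$ and gives explicit spacetime bounds. For $s_c<1/2$ it consists of one scale-invariant virial estimate, and the bound is polynomial. For $s_c\geq 1/2$ it is a streamlined form of the counting argument of Bourgain and Tao.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^pu,\qquad u(0)=u_0,
\end{equation}
for functions $u:\R_t\times\R^3_x\to\C$, where $p\geq 4/3$. The rescaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)
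\end{equation}
maps solutions to solutions and preserves the norm of $\dot H^{s_c}(\R^3)$, where
\[
s_c:=\tfrac32-\tfrac2p\in[0,\tfrac32).
\]
We use the same notions of solution and scattering as Murphy \cite{Mur}.

\begin{definition}[Solution]
A \emph{solution} on an interval $I$ is a function that lies in $C_t\dot H_x^{s_c}\cap L_{t,x}^{5p/2}$ on each compact subinterval and satisfies
\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau\qquad(t_0,t\in I).
\]
It has \emph{maximal lifespan} if it is not the restriction of a solution on a larger interval, and it is \emph{global} if $I=\R$.
\end{definition}

\begin{definition}[Scattering]
The \emph{scattering size} of $u$ on $I$ is
\[
S_I(u):=\int_I\int_{\R^3}|u|^{5p/2}\,dx\,dt.
\]
A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ has limits in $\dot H^{s_c}$ as $t\to\pm\infty$.
\end{definition}

We prove the following theorem.

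\begin{theorem}\label{thm:main}
Let $0\leq s_c<3/2$ and $E\geq1$. If $u$ is a radial maximal-lifespan solution of \eqref{nls} with $\sup_t\norm{u(t)}_{\dot H^{s_c}}\leq E$, then $u$ is global and scatters. Moreover, with $C$ depending only on $p$,
\begin{equation}\label{bound}
S_\R(u)\leq
\begin{cases}
CE^{12-7p/2}&\text{if }0\leq s_c<1/2,\\
\exp(CE^C)&\text{if }1/2\leq s_c<3/2.
\end{cases}
\end{equation}
\end{theorem}

For $s_c\in(0,\frac12)\cup(\frac34,1)\cup(1,\frac32)$, and with an unspecified function of $E$ in \eqref{bound}, this is the main theorem of \cite{Mur}. Scattering is also known for the other values of $s_c$, which our proof includes at no extra cost. The radial case $s_c=1$ is due to Bourgain \cite{Bou} (see also \cite{Gri,Tao}), and the radial case $s_c=0$ to Tao--Visan--Zhang \cite{TVZ}. The symmetry assumption in these two cases was removed in \cite{CKSTT} and \cite{Dod}. For $s_c=1/2$ and $1/2<s_c\leq3/4$, see Kenig--Merle \cite{KM} and Murphy \cite{Mur0}, where symmetry is not assumed. For finite-time blowup with unbounded critical norm in the energy-supercritical regime, see \cite{BCGS}.

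The proof in \cite{Mur} begins by extracting an almost periodic minimal counterexample through concentration compactness. Three ranges of $s_c$ are then considered, with two scenarios in each. Each of the two ranges below $s_c=1$ needs a long-time Strichartz estimate, an iteration giving additional decay or regularity, and a frequency-localized Morawetz inequality. Gao--Miao--Yang \cite{GMY} treat radial inter-critical problems in higher dimensions with the weighted norms of \cite{TVZ}, again by way of minimal counterexamples. For $p=6$, Bulut \cite{Bul} obtained the exponential bound in \eqref{bound} without concentration compactness, by adapting Tao's version \cite{Tao} of Bourgain's argument. We know of no earlier direct proof, or explicit bound, in the range $0<s_c<1/2$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The only fact about \eqref{nls} that we take from the literature is the standard local theory. It goes back to Cazenave--Weissler \cite{CW}; see also \cite{Kato}, and \cite{KV,KV2} for the passage to homogeneous spaces.

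\begin{theorem}[Local theory]\label{thm:local}
Each $u_0\in\dot H^{s_c}$ generates a unique maximal-lifespan solution $u:I\times\R^3\to\C$. On compact subintervals of $I$ one has $|\nabla|^{s_c}u\in L_t^2L_x^6$. If $S_I(u)<\infty$, then $I=\R$ and $u$ scatters.
\end{theorem}

It is therefore enough to prove \eqref{bound} with $\R$ replaced by an arbitrary compact subinterval of the lifespan. From now on we write $s=s_c$ and assume that
\begin{equation}\label{standing}
u\text{ is a radial solution on }I=[t_-,t_+],\qquad\sup_{t\in I}\norm{u(t)}_{\dot H^s}\leq E.
\end{equation}

Section~\ref{sec:lemmas} collects standard estimates and a lemma that reduces monotonicity formulae to computations with Schwartz functions.

Section~\ref{sec:high} treats $s\geq1/2$. The scheme is that of Bourgain \cite{Bou} and Tao \cite{Tao}, also followed in \cite{Bul}. We cut $I$ into intervals of equal scattering size, find mass near the origin on most of them, and count these using a Morawetz inequality and local conservation of mass. In those papers the last two estimates require $\nabla u\in L^2_{\mathrm{loc}}$; we prove versions that need only $s\geq1/2$. As in \cite{Mur}, we apply the Lin--Strauss identity \cite{LS} to the high frequencies of $u$. On an interval $J$, however, we cut at frequency $|J|^{-1/2}$. Every error term can then be estimated at a fixed time, so no long-time Strichartz estimate is needed.

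Section~\ref{sec:low} treats $s<1/2$ and contains the main new idea. The virial quantity
\begin{equation}\label{formal}
\Im\int_{\R^3}|x|^{-2s}\,\bar u\;x\cdot\nabla u\,dx
\end{equation}
is invariant under \eqref{scaling} and formally increasing. It is not controlled by $E$, because it contains a whole derivative, while only $2s$ derivatives are available. We weaken $x\cdot\nabla$ by a Fourier multiplier in the variable $y=\log|x|$ that acts above a large frequency $K$. Unlike a Littlewood--Paley cutoff, this preserves scale invariance. For a suitable multiplier the Laplacian still makes a positive contribution, and the nonlinear error is at most $CE^pK^{-1/3}$ times that contribution. The resulting estimate bounds $S_I(u)$ by H\"older's inequality.

Truncating the generator of dilations $A$ is an idea from linear scattering theory. In particular, Soffer \cite{Sof} showed that $\tanh(A/R)$ is monotone under the free flow, by a shift into the complex plane like the one in \eqref{shift} below, and Liu--Soffer \cite{LiuSof} applied this to radial nonlinear equations. The use of a convex Morawetz weight to gain from the Laplacian appears in \cite{TVZ}, and the passage from weighted smoothing to a radial $L^2_tL^6_x$ bound appears in Vilela \cite{Vil}. Our contribution is a truncation at critical scaling that retains enough smoothing to absorb the nonlinear error for large solutions.

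\section{Notation and preliminary lemmas}\label{sec:lemmas}

\subsection{Notation}
The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $p$. We write $A\lessapprox B$ or $B\gtrapprox A$ when $A\leq CE^CB$. We set $\jb{z}=(1+|z|^2)^{1/2}$ and $\langle v,w\rangle=\int\bar vw$, and we abbreviate $\norm{\cdot}_{L^q}$ to $\norm{\cdot}_q$. The Fourier transform is unitary, with kernel a multiple of $e^{-ix\cdot\xi}$. The radial elements of $\mathcal S(\R^3)$ and $\dot H^s(\R^3)$ form the spaces $\Srad$ and $\Hrad$, and we regard them as functions of $r=|x|$ when convenient.

Fix $\varphi\in\Srad$ with $\int\varphi=1$ whose Fourier transform is compactly supported and constant near the origin. We write
\[
v_\lo:=\varphi*v,\qquad v_\hi:=v-v_\lo.
\]

\subsection{Harmonic analysis}
We use Bernstein's inequalities, the Sobolev embeddings (notably $\dot H^s(\R^3)\subset L^{3p/2}$), and Hardy's inequality
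\[
\norm{|x|^{-\sigma}v}_2\lesssim_\sigma\norm{v}_{\dot H^\sigma(\R^3)}\qquad(0\leq\sigma<3/2).
\]
We also use the fractional chain rule (see \cite{ChW} and the appendix of \cite{Kato}):
\begin{equation}\label{chain}
\norm{|\nabla|^sF(v)}_q\lesssim\norm{v}_{pq_1}^p\norm{|\nabla|^sv}_{q_2},\qquad\tfrac1q=\tfrac1{q_1}+\tfrac1{q_2},\quad1<q,q_1,q_2<\infty.
\end{equation}

To a radial function $v$ we associate the function
\[
v^\flat(y):=e^{2y/p}v(e^y),\qquad y\in\R.
\]
Rescaling $v$ as in \eqref{scaling} translates $v^\flat$. Changing variables gives, for $R\geq0$,
\begin{equation}\label{change}
\int_{|x|>R}|v|^{5p/2}\,dx=4\pi\int_{e^y>R}e^{-2y}|v^\flat|^{5p/2}\,dy.
\end{equation}

\begin{lemma}[Radial Sobolev embedding]\label{lem:flat}
For $v\in\Hrad$ we have
\[
\norm{v^\flat}_{H^{\min\{s,1\}}(\R)}\lesssim\norm{v}_{\dot H^s(\R^3)}.
\]
\end{lemma}

\begin{proof}
Put $T_zv(y)=e^{(3/2-z)y}v(e^y)$, so that $v^\flat=T_sv$. With $\sigma=\Re z$,
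\[
4\pi\norm{T_zv}_2^2=\norm{|x|^{-\sigma}v}_2^2,\qquad
\norm{T_zv}_{H^1}\lesssim\jb{z}\norm{|x|^{-\sigma}v}_2+\norm{|x|^{1-\sigma}\nabla v}_2.
\]
Thus $T_z:L^2_{\mathrm{rad}}\to L^2$ is bounded when $\sigma=0$. For fixed $\sigma\in[1,\frac32)$, Hardy's inequality shows that $T_z:\dot H^\sigma_{\mathrm{rad}}\to H^1$ has norm $O(\jb z)$. This settles $s=0$ and $s\geq1$. Stein interpolation between $\sigma=0$ and $\sigma=1$ gives the rest.
\end{proof}

\subsection{Strichartz estimates}
For an interval $J$, with all norms over $J\times\R^3$, let
\[
\norm{w}_{X(J)}:=\norm{w}_{L_{t,x}^{5p/2}},\qquad
\norm{w}_{Y(J)}:=\norm{w}_{L_t^\infty\dot H_x^s}+\norm{|\nabla|^sw}_{L_t^2L_x^6}.
\]
If $(i\partial_t+\Delta)w=H$ and $t_0\in J$, the Strichartz estimates \cite{KT} state that
\begin{equation}\label{strichartz}
\norm{w}_{Y(J)}\lesssim\norm{w(t_0)}_{\dot H^s}+\min\big\{\norm{H}_{L_t^1\dot H_x^s},\norm{|\nabla|^sH}_{L_{t,x}^{10/7}}\big\}.
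\end{equation}
By interpolation and Sobolev embedding, $\norm w_Y$ controls $\norm w_X$, $\norm w_{L_t^{2p}L_x^{3p}}$ and $\norm{|\nabla|^sw}_{L_{t,x}^{10/3}}$. Hence \eqref{chain} gives
\begin{equation}\label{nonlinear}
\norm{F(w)}_{L_t^1\dot H_x^s}\lesssim\norm w_Y^{p+1},\qquad
\norm{|\nabla|^sF(w)}_{L_{t,x}^{10/7}}\lesssim\norm w_X^p\norm w_Y.
\end{equation}
Theorem~\ref{thm:local} gives $u\in Y(I)$, and for $J\subset I$ we have $\norm u_{Y(J)}\lesssim E+\norm u_{X(J)}^p\norm u_{Y(J)}$. So if $\norm u_{X(J)}$ is below a small constant, then $\norm u_{Y(J)}\lesssim E$ and
\begin{equation}\label{short}
\norm{u-e^{i(t-t_0)\Delta}u(t_0)}_{X(J)}\lesssim E\norm u_{X(J)}^p\qquad(t_0\in J).
\end{equation}

\subsection{Monotonicity formulae}
By \eqref{nonlinear}, $F(u)\in L_t^1\dot H_x^s$. Approximate $u(t_-)$ by elements of $\Srad$, approximate $F(u)$ by functions $F_n\in C(I;\Srad)$, and solve the linear equation. By \eqref{strichartz}, this produces $u_n\in C^1(I;\Srad)$ with
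\begin{equation}\label{approx}
u_n\to u\text{ in }Y(I),\qquad(i\partial_t+\Delta)u_n=F_n\to F(u)\text{ in }L_t^1\dot H_x^s.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $Q$ be a Hermitian form on $\Hrad$ of norm at most $B$, and let $\mathcal D:\Hrad\to[0,\infty]$ be lower semicontinuous. Suppose that
\[
\dot Q(v):=\Re Q\big(v,i\Delta v-iF(v)\big)\geq\mathcal D(v)-A
\]
for all $v\in\Srad$ with $\norm v_{\dot H^s}\leq2E$. Then for every interval $J\subset I$,
\[
\int_J\mathcal D(u(t))\,dt\leq BE^2+A|J|.
\]
\end{lemma}

\begin{proof}
With $e_n=F(u_n)-F_n$ we have, for large $n$,
\[
\tfrac12\tfrac d{dt}Q(u_n,u_n)=\dot Q(u_n)+\Re Q(u_n,ie_n)\geq\mathcal D(u_n)-A+\Re Q(u_n,ie_n).
\]
The claim follows by integration and Fatou's lemma once we know that $\int_JQ(u_n,e_n)\,dt\to0$. Write $Q(v,w)=\langle\mathcal Bv,w\rangle$ with $\mathcal B:\Hrad\to\dot H^{-s}$ bounded. Since $u_n\to u$ in $X(I)$, we have $F(u_n)\to F(u)$ in $L_{t,x}^{5p/(2p+2)}$. Hence $\int_J\langle h,e_n\rangle\,dt\to0$ for $h\in C(I;\mathcal S)$. By \eqref{nonlinear}, $e_n$ is bounded in $L_t^1\dot H_x^s$, so this extends by density to $h\in C(I;\dot H^{-s})$. Finally, $\mathcal Bu_n\to\mathcal Bu$ in that space.
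\end{proof}

In both applications $\mathcal D$ is a power of a weighted Lebesgue norm, which is lower semicontinuous by Fatou's lemma.

\section{The case $1/2\leq s_c<3/2$}\label{sec:high}

Throughout this section $p\geq2$. We prove three estimates and combine them in Section~\ref{sec:count}.

\subsection{A Lin--Strauss Morawetz inequality}

\begin{proposition}\label{prop:mor}
For every interval $J\subset I$,
\[
\int_J\int_{\R^3}\frac{|u|^{p+2}}{|x|}\,dx\,dt\lesssim E^{p+2}|J|^{s-1/2}.
\]
\end{proposition}

\begin{proof}
By scaling we may take $|J|=1$. The operator $T=\partial_r+\frac1r$ is skew-symmetric on $L^2(\R^3)$ and maps $\dot H^1$ to $L^2$ by Hardy's inequality. By duality and interpolation it maps $\dot H^{1/2}$ to $\dot H^{-1/2}$. As $\norm{v_\hi}_{H^{1/2}}\lesssim\norm v_{\dot H^s}$, the Hermitian form
\[
Q(v,w):=i\langle Tv_\hi,w_\hi\rangle
\]
has norm $O(1)$ on $\Hrad$. Let $v\in\Srad$ with $\norm v_{\dot H^s}\leq2E$, and write $F=F(v)$. Then
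\[
\dot Q(v)=\Re\big[\langle Tv_\hi,-\Delta v_\hi\rangle+\langle Tv,F\rangle-\langle Tv_\lo,F\rangle+\langle v_\hi,TF_\lo\rangle\big].
\]
On radial functions $T=r^{-1}\partial_rr$ and $\Delta=r^{-1}\partial_r^2r$. Integration by parts gives
\[
\Re\langle Tv_\hi,-\Delta v_\hi\rangle=2\pi|v_\hi(0)|^2\geq0,\qquad
\Re\langle Tv,F\rangle=\frac p{p+2}\int\frac{|v|^{p+2}}{|x|}\,dx.
\]

For the other two terms let $q=\frac{3p}{2p+2}\in[1,\frac32)$, so that $q'>3$ and $\norm F_q\lesssim E^{p+1}$. By the inequalities of Hardy and Bernstein,
\begin{align*}
|\langle v_\hi,TF_\lo\rangle|&\lesssim\norm{v_\hi}_2\norm{\nabla F_\lo}_2\lesssim E\norm F_q\lesssim E^{p+2},\\
|\langle\partial_rv_\lo,F\rangle|&\leq\norm{\nabla v_\lo}_{q'}\norm F_q\lesssim\norm{v_\lo}_{\dot H^{3/2}}\norm F_q\lesssim E^{p+2}.
\end{align*}
It remains to treat $\langle v_\lo/|x|,F\rangle$. We have $|v_\lo F|\leq\frac14|v|^{p+2}+C|v_\lo|^{p+2}$, and since $|x|^{-1}\in L^1+L^{q'}$,
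\[
\int\frac{|v_\lo|^{p+2}}{|x|}\,dx\lesssim\norm{v_\lo}_\infty^{p+2}+\norm{v_\lo}_\infty\norm{v_\lo}_{3p/2}^{p+1}\lesssim E^{p+2}.
\]
As $\frac p{p+2}\geq\frac12$, we obtain $\dot Q(v)\geq\frac14\int|x|^{-1}|v|^{p+2}\,dx-CE^{p+2}$. Now apply Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Local conservation of mass}
Fix a smooth $\psi:\R^3\to[0,1]$ that equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$. Set
\[
m_\rho(t):=\norm{\psi(\cdot/\rho)u(t)}_2,\qquad\nu:=1+\tfrac1{2s}\in(1,2].
\]

\begin{lemma}\label{lem:mass}
For $\rho>0$ and $t,t'\in I$,
\[
|m_\rho(t)^\nu-m_\rho(t')^\nu|\lesssim E^\nu\rho^{s-3/2}|t-t'|.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$; write $m=m_1$. Multiplication by a test function maps $\dot H^s$ to $H^s\subset H^{1/2}$. Computing with the functions in \eqref{approx} and passing to the limit, where $\Im(\bar uF(u))=0$, we get
\[
\tfrac d{dt}m^2=4\Im\langle u\nabla\psi,\nabla(\psi u)\rangle.
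\]
Interpolating between $L^2$ and $\dot H^s$ yields
\[
\big|\tfrac d{dt}m^2\big|\lesssim\norm{u\nabla\psi}_{\dot H^{1/2}}\norm{\psi u}_{\dot H^{1/2}}\lesssim E\cdot E^{\frac1{2s}}m^{1-\frac1{2s}}=E^\nu m^{2-\nu}.
\]
Thus $(m^2+\varepsilon)^{\nu/2}$ has derivative $O(E^\nu)$ uniformly in $\varepsilon>0$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Concentration near the origin}
Let $\eta=c_0/E$, where $c_0\in(0,1)$ is a small constant. Since $p\geq2$, we can choose $c_0$ so that the left side of \eqref{short} is at most $\eta/8$ whenever $\norm u_{X(J)}\leq\eta$. Following \cite{Tao}, we compare $u$ with the free solutions
\[
\ell_\pm(t):=e^{i(t-t_\pm)\Delta}u(t_\pm).
\]
Call a compact interval $J\subset I$ \emph{unexceptional} if $\norm u_{X(J)}=\eta$ and $\norm{\ell_\pm}_{X(J)}\leq\eta/8$ for both signs.

\begin{proposition}\label{prop:conc}
There is $R$ with $1\leq R\lessapprox1$ such that every unexceptional interval $J$ satisfies
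\begin{gather}
\max_{t\in J}\int_{|x|\leq R|J|^{1/2}}|u(t,x)|^2\,dx\gtrapprox|J|^s,\label{conc1}\\
\int_J\int_{\R^3}\frac{|u|^{p+2}}{|x|}\,dx\,dt\gtrapprox|J|^{s-1/2}.\label{conc2}
\end{gather}
\end{proposition}

\begin{proof}
By scaling, time translation and time reversal, we may assume that $J=[0,1]$ and that $\norm u_{X(J')}\geq\eta/2$, where $J'=[\frac12,1]$. Define
\[
w(t):=e^{it\Delta}u(0)-\ell_-(t)=-i\int_{t_-}^0e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau.
\]
The first expression shows that $\norm{u-w}_{X(J)}\leq\eta/4$ and $\norm{w_\lo(t)}_\infty\lesssim\norm{w(t)}_{\dot H^s}\lesssim E$.

We use the second expression to bound $w_\hi$. Let $u^h(t,x)=u(t,x-h)$. At each time,
\[
\norm{F(u)-F(u^h)}_1\lesssim\norm u_{3p/2}^p\norm{u-u^h}_3\lesssim E^p\norm{u-u^h}_{\dot H^{1/2}}\lesssim E^{p+1}|h|^{s-1/2},
\]
because $0\leq s-\frac12<1$. Integrating against $\varphi(h)$ gives $\norm{F(u)_\hi}_1\lesssim E^{p+1}$. By the dispersive estimate $\norm{e^{it\Delta}}_{L^1\to L^\infty}\lesssim|t|^{-3/2}$,
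\[
\norm{w_\hi(t)}_\infty\lesssim E^{p+1}\int_{-\infty}^0(t-\tau)^{-3/2}\,d\tau\lesssim E^{p+1}\qquad(t\in J').
\]
So $|w|\leq M:=CE^{p+1}$ on $J'\times\R^3$. There we have $|u|\leq|u-w|+\min\{|u|,M\}$, whence
\[
\norm{\min\{|u|,M\}}_{X(J)}\geq\eta/4.
\]

By \eqref{change}, Lemma~\ref{lem:flat} and the embedding $H^{1/2}(\R)\subset L^{5p/2}(\R)$,
\[
\int_J\int_{|x|>R}|u|^{5p/2}\,dx\,dt\leq CR^{-2}E^{5p/2}\leq(\eta/8)^{5p/2}
\]
for a suitable $R\lessapprox1$. Therefore
\[
(\eta/8)^{5p/2}\leq\int_J\int_{|x|\leq R}\min\{|u|,M\}^{5p/2}\,dx\,dt\leq M^{5p/2-2}\int_J\int_{|x|\leq R}|u|^2\,dx\,dt.
\]
This gives \eqref{conc1}. It also gives \eqref{conc2}, by H\"older's inequality on $J\times\{|x|\leq R\}$.
\end{proof}

\subsection{Counting intervals}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $s\geq1/2$]
Since $\norm{\ell_\pm}_{X(\R)}\lesssim E$, we can divide $I$ into $\lessapprox1$ intervals $I'$ with $\norm{\ell_\pm}_{X(I')}\leq\eta/8$. Fix one of them. Divide it into consecutive unexceptional intervals $J_1,\dots,J_n$ and a remainder on which $\norm u_X<\eta$. Then $S_{I'}(u)\leq n+1$. Let $k$ be the largest integer with $2^k\leq n+1$. It suffices to show that $k\lessapprox1$, and we may assume $k\geq1$.

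Call a nonempty union of consecutive intervals $J_j$ a \emph{block}. Let $B$ be a block and $J$ its longest member. By \eqref{conc2} and Proposition~\ref{prop:mor},
\[
|B|\leq|J|^{3/2-s}\sum_{J_j\subset B}|J_j|^{s-1/2}\lessapprox|J|^{3/2-s}|B|^{s-1/2}.
\]
Hence $|J|\geq\delta|B|$, where $\delta\in(0,1)$ is independent of $B$ and $\delta\gtrapprox1$.

Next take $\rho=\Lambda|B|^{1/2}$ with $\Lambda\geq R$. By \eqref{conc1} for $J$, we have $m_\rho^\nu\gtrapprox|B|^{\nu s/2}$ at some time in $B$, uniformly in $\Lambda$. By Lemma~\ref{lem:mass}, $m_\rho^\nu$ varies over $B$ by at most $CE^\nu\Lambda^{s-3/2}|B|^{\nu s/2}$. Since $s<3/2$, we can fix $\Lambda\lessapprox1$, independent of $B$, so that
\begin{equation}\label{block}
|B|^{-s}\int_{|x|\leq2\Lambda|B|^{1/2}}|u(t,x)|^2\,dx\gtrapprox1\qquad\text{for all }t\in B.
\end{equation}

If the longest member is removed from a block with at least $2^j-1$ members, then one of the two remaining sides has at least $2^{j-1}-1$ members. Starting from $J_1\cup\dots\cup J_n$, we thus obtain blocks $B_1\supset\dots\supset B_k$ with $|B_{j+1}|\leq(1-\delta)|B_j|$. Summing a geometric series gives
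\[
\sum_{j=1}^k|B_j|^{-s}\mathbf 1_{\{|x|\leq2\Lambda|B_j|^{1/2}\}}\lesssim\delta^{-1}\Lambda^{2s}|x|^{-2s}.
\]
Choose $t\in B_k$ and add the inequalities \eqref{block} for $B_1,\dots,B_k$. By Hardy's inequality,
\[
k\lessapprox\int_{\R^3}\frac{|u(t,x)|^2}{|x|^{2s}}\,dx\lesssim E^2.\qedhere
\]
\end{proof}

\section{The case $0\leq s_c<1/2$}\label{sec:low}

Throughout this section we write
\[
a:=1-2s\in(0,1],\qquad\text{so that}\qquad p=\tfrac4{2+a}\in[\tfrac43,2).
\]
The theorem will follow from one estimate.

\begin{proposition}[Scale-invariant virial estimate]\label{prop:virial}
We have
\[
\int_I\big\||x|^{-s}u(t)\big\|_{L^6(\R^3)}^2\,dt\lesssim E^{2+3pa}.
\]
\end{proposition}

We will need the exponents
\[
q_1:=\frac{3p}{1+a}=\frac{12}{(1+a)(2+a)},\qquad q_2:=\frac32\Big(\frac{5p}2-2\Big)=\frac{9-3a}{2+a}.
\]
Both are at least $2$. Both are at most $2/a$, since these two inequalities reduce to $(1-a)(2-a)\geq0$ and $(1-a)(4-3a)\geq0$. By Sobolev embedding,
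\begin{equation}\label{embed}
H^s(\R)\subset L^{q_1}(\R)\cap L^{q_2}(\R).
\end{equation}

\subsection{A truncated virial functional}
Define
\[
\phi(z):=2(1+z^2)^{-a/2}-(1+z^2)^{-2a/3},\qquad|\Im z|<1.
\]
This function is holomorphic, is positive on $\R$, and has $\phi(0)=1$. It obeys
\begin{equation}\label{symbol}
|\phi^{(j)}(z)|\lesssim\jb{\Re z}^{-a-j}\qquad(|\Im z|\leq\tfrac12,\ j=0,1,2).
\end{equation}
The purpose of the second term in $\phi$ is the following lower bound, valid for $\theta\in\R$:
\begin{equation}\label{positive}
a\phi(\theta)+\theta\phi'(\theta)=\tfrac a3\jb\theta^{-4a/3}+2a\jb\theta^{-a-2}-\tfrac{4a}3\jb\theta^{-4a/3-2}\geq\tfrac a3\jb\theta^{-4a/3}.
\end{equation}

For $K\geq2$, to be chosen later, set
\[
\beta(\xi):=\xi\,\phi(\xi/K),\qquad Q(v,w):=\int_\R\beta(\xi)\,\overline{\wh{v^\flat}(\xi)}\,\wh{w^\flat}(\xi)\,d\xi.
\]
If $\phi$ were replaced by $1$, then $4\pi Q(u,u)$ would be \eqref{formal}. Since $|\beta(\xi)|\lesssim K^a|\xi|^{2s}$, Lemma~\ref{lem:flat} shows that $Q$ is a Hermitian form on $\Hrad$ of norm $O(K^a)$.

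We now compute $\dot Q(v)$ for $v\in\Srad$. Define functions of $y\in\R$ by
\[
U:=v^\flat,\qquad\wh G(\xi):=\phi(\xi/K)\wh U(\xi),
\]
and
\[
f:=e^{-y}U,\qquad g:=e^{-y}G,\qquad h:=e^{-y}G'=g+g'.
\]
Because $2/p>1$, the functions $e^{-\tau y}U$ with $0\leq\tau\leq1$ form a bounded subset of $\mathcal S(\R)$. Thus $\wh U$ is holomorphic and rapidly decreasing in the strip $-1\leq\Im\xi\leq0$, and $\wh f(\xi)=\wh U(\xi-i)$. Shifting the contour in the inversion formula for $G$ gives
\begin{equation}\label{shift}
\wh g(\xi)=\phi\big(\tfrac{\xi-i}K\big)\wh f(\xi),\qquad\wh h(\xi)=i\beta(\xi-i)\wh f(\xi).
\end{equation}
In particular $f$, $g$ and $h$ are Schwartz functions.

Since $v=r^{s-1/2}f(\log r)$ and $r^2\Delta=(r\partial_r)^2+r\partial_r$ on radial functions,
\[
(-\Delta v)^\flat=e^{-y}Lf,\qquad F(v)^\flat=e^{-y}|U|^pf,\qquad\text{where }L:=\tfrac14-(\partial_y+s)^2.
\]
By Plancherel's theorem $Q(v,w)=i\langle G',w^\flat\rangle$. Therefore
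\begin{equation}\label{Qdot}
\dot Q(v)=\Re\langle h,Lf\rangle+\Re\langle h,|U|^pf\rangle.
\end{equation}
We will compare both terms with the quantity
\[
\mathcal N^2:=\int_\R\jb\xi^2\jb\theta^{-4a/3}|\wh f(\xi)|^2\,d\xi,\qquad\theta:=\xi/K.
\]

\subsection{The linear term}

\begin{lemma}\label{lem:linear}
If $K$ exceeds a constant depending only on $p$, then $\Re\langle h,Lf\rangle\geq c\,\mathcal N^2$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $\Re\langle h,Lf\rangle=\int\kappa|\wh f|^2\,d\xi$, where
\[
\kappa(\xi)=\Re\Big[\,\overline{i\beta(\xi-i)}\,\big(\tfrac14-s^2+\xi^2-2is\xi\big)\Big].
\]
Taylor's theorem and \eqref{symbol} give
\[
i\beta(\xi-i)=\beta'(\xi)+i\beta(\xi)+O\big(K^{-1}\jb\theta^{-1-a}\big).
\]
Up to an error $O(K^{-1}\jb\xi^2\jb\theta^{-1-a})$, the symbol $\kappa$ therefore equals
\[
(\tfrac14-s^2+\xi^2)\beta'-2s\xi\beta=(\tfrac14-s^2)\big(\phi(\theta)+\theta\phi'(\theta)\big)+\xi^2\big(a\phi(\theta)+\theta\phi'(\theta)\big).
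\]
As $s<1/2$ and $\phi\geq a\phi$, this is at least $c\jb\xi^2\jb\theta^{-4a/3}$ by \eqref{positive}. Since $1+a\geq4a/3$, the error is absorbed when $K$ is large.
\end{proof}

\subsection{The nonlinear term}

\begin{lemma}\label{lem:nonlinear}
If $\norm v_{\dot H^s}\leq2E$, then $\Re\langle h,|U|^pf\rangle\geq-CE^pK^{-1/3}\mathcal N^2$.
\end{lemma}

\begin{proof}
We compare $|U|^pf=e^{py}F(f)$ with $e^{py}F(g)$. The latter contributes a nonnegative amount, and this is where the defocusing sign is used:
\[
\Re\langle g+g',e^{py}F(g)\rangle=\Big(1-\frac p{p+2}\Big)\int_\R e^{py}|g|^{p+2}\,dy\geq0.
\]
The difference satisfies $e^{py}|F(f)-F(g)|\lesssim(|U|^p+|G|^p)|f-g|$. Since $\phi$ is bounded on $\R$, Lemma~\ref{lem:flat} and \eqref{embed} give $\norm U_{q_1}+\norm G_{q_1}\lesssim E$. By H\"older's inequality and Sobolev embedding on $\R$,
\begin{align*}
\big|\langle h,e^{py}(F(f)-F(g))\rangle\big|
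&\lesssim\big\||U|^p+|G|^p\big\|_{\frac3{1+a}}\norm{f-g}_6\norm h_{\frac6{3-2a}}\\
&\lesssim E^p\norm{f-g}_{H^{1/3}}\norm h_{H^{a/3}}.
\end{align*}

From \eqref{symbol} and $\phi(0)=1$ we have
\[
\big|1-\phi\big(\tfrac{\xi-i}K\big)\big|\lesssim\min\Big\{1,\frac{\jb\xi}K\Big\}\lesssim\frac{\jb\xi}{K\jb\theta},\qquad|\beta(\xi-i)|\lesssim\jb\xi\jb\theta^{-a}.
\]
Using \eqref{shift} and $\jb\xi\leq K\jb\theta$, we deduce
\[
\jb\xi^{1/3}|\wh f-\wh g|\lesssim K^{-2/3}\jb\xi\jb\theta^{-2/3}|\wh f|,\qquad
\jb\xi^{a/3}|\wh h|\lesssim K^{a/3}\jb\xi\jb\theta^{-2a/3}|\wh f|.
\]
As $a\leq1$, it follows that $\norm{f-g}_{H^{1/3}}\lesssim K^{-2/3}\mathcal N$ and $\norm h_{H^{a/3}}\lesssim K^{1/3}\mathcal N$.
\end{proof}

\subsection{The spacetime bound}

\begin{proof}[Proof of Proposition~\ref{prop:virial}]
Take $K=C_1E^{3p}$ with $C_1$ a large constant. By \eqref{Qdot} and Lemmas~\ref{lem:linear} and~\ref{lem:nonlinear}, every $v\in\Srad$ with $\norm v_{\dot H^s}\leq2E$ satisfies $\dot Q(v)\gtrsim\mathcal N^2$. Since $\jb\theta\leq\jb\xi$ and $a\leq1$,
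\[
\mathcal N\geq\norm f_{H^{1/3}(\R)}\gtrsim\norm f_{L^6(\R)}=(4\pi)^{-1/6}\big\||x|^{-s}v\big\|_{L^6(\R^3)}.
\]
Apply Lemma~\ref{lem:mono} with $\mathcal D(v)=c\norm{|x|^{-s}v}_6^2$, $A=0$ and $B=CK^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $s<1/2$]
Fix $t\in I$ and let $U=u(t)^\flat$. By \eqref{change}, H\"older's inequality, \eqref{embed} and Lemma~\ref{lem:flat},
\begin{align*}
\int_{\R^3}|u(t,x)|^{5p/2}\,dx&=4\pi\int_\R|e^{-y}U|^2\,|U|^{5p/2-2}\,dy\\
&\lesssim\norm{e^{-y}U}_6^2\,\norm U_{q_2}^{5p/2-2}\lesssim E^{5p/2-2}\big\||x|^{-s}u(t)\big\|_{L^6(\R^3)}^2.
\end{align*}
Integrating over $I$ and using Proposition~\ref{prop:virial}, we conclude that
\[
S_I(u)\lesssim E^{5p/2+3pa}=E^{12-7p/2}.\qedhere
\]
\end{proof}

\end{document}
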